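\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\ass}[1]{\medskip\noindent\textbf{Assumption #1.}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Distribution-Free Multivariate Specification Tests\\ Based on a Recursive Rosenblatt Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
This paper studies specification tests for multivariate dynamic models with estimated parameters. The dynamic Rosenblatt transform is evaluated along a parameter path driven by the cumulative score. It is shown that the entire transformed sample converges in total variation to independent uniform variables, independent of the estimator. Every statistic of the transforms, with any number of lags, can then be compared with its known-parameter critical values, and no bootstrap is needed. The result holds under differentiability in quadratic mean. For smooth models it holds over the whole admissible range of the single tuning constant. A nonrandomized one-to-one version, the limit under local alternatives, and a conditional test that retains the local power of the bootstrap are also obtained.

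\textbf{Keywords}: Rosenblatt transform, martingale transformation, recursive residuals, total variation, co-sufficient sampling.

\textbf{JEL classification}: C12, C22, C52.
\end{abstract}

\section{Introduction}

Vector autoregressions, multivariate volatility models and copula models all specify the distribution of a random vector given its past. When the parameter is known, the transform of Rosenblatt (1952) turns a sample from any such model into independent and identically distributed (i.i.d.) uniform variables. One test of uniformity and independence then serves for all models, as in the forecast evaluation of Diebold et al.\ (1999). Estimating the parameter destroys this reduction (Durbin 1973).

There are two common remedies. The first is the martingale transformation of Khmaladze (1981). It was applied to the marginal empirical process of the transforms by Bai (2003) and Bai and Chen (2008), to independent data with covariates by Delgado and Stute (2008), and to linear processes by Delgado et al.\ (2005). The second is the parametric bootstrap. Kheifets (2015, 2018) uses it for empirical processes of lagged transforms, which detect the dynamic and cross-sectional misspecification that marginal tests miss. His main result is weak convergence, at a fixed lag, to a Gaussian process that depends on the model, the parameter and the estimator. Both papers point to the difficulty of extending the martingale transformation to these processes, and the first leaves it as an open problem. With either remedy, each new type of statistic needs its own limit theorem.

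In this paper we correct the transforms themselves. One pass through the data produces variables $\tilde U_1,\dots,\tilde U_n$, one for each scalar observation, such that under the null
\begin{equation}\label{eq:main}
\sup_{A\subset[0,1]^n}\bigl|\Pr\{(\tilde U_1,\dots,\tilde U_n)\in A\}-\lambda_n(A)\bigr|\to0 ,
\end{equation}
where $A$ runs over all Borel sets and $\lambda_n$ is Lebesgue measure. Thus the estimation effect disappears for all statistics simultaneously. In particular, we obtain the martingale transformation that Kheifets asked for.

Our contribution has three parts. First, we prove (\ref{eq:main}), jointly with asymptotic independence from the estimator. Under first-order conditions we find the exact limiting total variation error as a function of the tuning constant $m$. For smooth models we show that the error vanishes whenever $m\to\infty$ and $m$ is of smaller order than the sample size, and that neither requirement can be dropped. Second, we give a nonrandomized version, which maps the data one-to-one to an efficient estimator of the $L$ parameters and $n-L$ asymptotically uniform variables. Third, we derive the local power of the resulting tests.

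Section~2 describes the procedure and relates it to earlier work. Section~3 uses a simple model to show the limits of the results. Section~4 concludes. The formal statements and their proofs are in the Appendix.

\section{The Test Statistics}

\subsection{Our proposal}

We observe $d\times1$ vectors $Y_1,\dots,Y_T$, collected in $Y$, and put $n=Td$. The information set $\Omega_t$ consists of $Y_1,\dots,Y_{t-1}$ and observed initial values $\Omega_1$. The model is a family of conditional densities $f_t(y|\Omega_t,\theta)$, with $\theta$ in an open set $\Theta\subset\mathbb R^L$. We test

\medskip
$H_0$: for some $\theta_0\in\Theta$ and all $t$, the density of $Y_t$ given $\Omega_t$ is $f_t(\cdot|\Omega_t,\theta_0)$.
\medskip

Let $R_t(y|\Omega_t,\theta)\in[0,1]^d$ be the Rosenblatt map. Its $\ell$th coordinate is the model distribution function of $Y_{t\ell}$ at $y_\ell$, given $\Omega_t$ and $y_1,\dots,y_{\ell-1}$. Stacking the rows $U^t=R_t(Y_t|\Omega_t,\theta_0)$ gives $U=(U_1,\dots,U_n)$, which is i.i.d.\ uniform under $H_0$. Kheifets (2018) considers functionals of
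\[
V_{2T}(r)=\frac1{\sqrt{n-1}}\sum_{k=2}^n\bigl[I(U_k\le r_1)I(U_{k-1}\le r_2)-r_1r_2\bigr],\qquad r\in[0,1]^2,
\]
and of its analogues with other lags, after replacing $\theta_0$ by an estimator.

Write $s_t(\theta)$ for the score of observation $t$. Let $J_T(\theta)$ be a known positive definite matrix that approximates the Fisher information per observation; \ref{sec:verify} gives a data-based choice. Fix a number $m\ge1$ and put $N_t=T+m-t$. The procedure is as follows.

\begin{enumerate}
\item Compute an efficient estimator $\hat\theta$, such as maximum likelihood (ML). Draw an independent standard normal vector $\xi\in\mathbb R^L$ and set
\begin{equation}\label{eq:jitter}
\tilde\theta=\hat\theta+\frac{\sqrt m}{T}\,J_T(\hat\theta)^{-1/2}\xi .
\end{equation}
\item For $t=1,\dots,T$ compute $\tilde U^t=R_t\bigl(Y_t|\Omega_t,\vartheta_t(\tilde\theta)\bigr)$, where
\begin{equation}\label{eq:path}
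\vartheta_t(\tau)=\tau-\frac1{N_t}\,J_T(\tau)^{-1}\sum_{j<t}s_j(\tau).
\end{equation}
\item Stack the rows into $\tilde U=(\tilde U_1,\dots,\tilde U_n)$ and apply any test for i.i.d.\ uniform variables. For example, use a functional of $\tilde V_{2T}$, the process $V_{2T}$ computed from $\tilde U$.
\end{enumerate}
Outside $\Theta$ we give $f_t$, $s_t$ and $J_T$ their values at some fixed point of $\Theta$, so every step is always defined. For smooth models one may take $m=\sqrt T$. The noise in (\ref{eq:jitter}) is then negligible relative to the estimation error, and Proposition~\ref{p:any}(c) removes it altogether.

The recursion (\ref{eq:path}) deletes the first $t-1$ observations from the estimator, so $\vartheta_t(\tilde\theta)$ is roughly an estimator based on $Y_t,\dots,Y_T$. However, for fixed $\tau$ it depends only on $\Omega_t$. Hence
\[
q_\tau(Y)=\prod_{t=1}^Tf_t\bigl(Y_t|\Omega_t,\vartheta_t(\tau)\bigr)
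\]
is the density of a probability law $Q_\tau$, under which the transforms along the path $\vartheta_t(\tau)$ are exactly i.i.d.\ uniform. We prove that $Q_{\tilde\theta}$ approximates the conditional law of the data given $\tilde\theta$ in total variation.

This also gives a \emph{conditional test} for a statistic $D_T(\tilde\theta,Y)$ that is not a function of $\tilde U$ alone. Such a statistic may pool several orderings of the coordinates, or combine transforms with lagged data. Keep $\tilde\theta$ fixed, simulate $B$ independent paths $Y^{*1},\dots,Y^{*B}$ from $Q_{\tilde\theta}$, and reject if
\begin{equation}\label{eq:pval}
\frac{1+\#\{j:D_T(\tilde\theta,Y^{*j})\ge D_T(\tilde\theta,Y)\}}{B+1}\le\alpha .
\end{equation}
Each path is generated forward in time, without estimating the model.

\subsection{Comparison with Kheifets (2018) and related tests}

Proposition~3 of Kheifets (2018) gives the plug-in process the weak limit $V_{2\infty}(r)-h(r)'\psi_\infty$, whose second term is the estimation effect. Our transforms remove this term, replace weak convergence by convergence in total variation, and cover statistics whose lags and dimensions grow arbitrarily with $T$. The two sets of assumptions are not nested. We need finite Fisher information and an efficient estimator, although any $\sqrt T$-consistent estimator can be made efficient in one step. We do not need his bound on the largest sensitivity of the distribution function over the sample, which excludes Gaussian autoregressions (see \ref{sec:verify}).

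Several ingredients are borrowed. Exactly independent residuals are classical in special models: see Brown et al.\ (1975) for regression and O'Reilly and Quesenberry (1973) for families with suitable sufficient statistics. Pournaderi (2026) uses the latter construction for Gaussian Rosenblatt tests. Recursive estimation in general models underlies the prequential tests of Seillier-Moiseiwitsch et al.\ (1992), and sample splitting can also remove the estimation effect (Davis and Fernandes 2024). These last two approaches give weak limits for particular statistics. Formula (\ref{eq:path}) is the idea of Khmaladze (1981), applied in the time direction and to the observations instead of an empirical process.

The closest results in total variation concern conditional sampling. Barber and Janson (2022), building on the asymptotic sufficiency of Le Cam (1960), condition on a randomly perturbed estimator and obtain a test valid for any statistic. Step~1 and the test (\ref{eq:pval}) follow their idea. Bhaduri et al.\ (2025) condition on posterior draws instead. Both papers have finite-sample bounds, which we do not. They produce copies of the data, in general by Markov chain Monte Carlo, and do not produce pivotal residuals. Broniatowski and Caron (2012, 2014) approximate the law of a long initial run of i.i.d.\ variables given their sum by sequentially tilted densities, assuming exponential moments and an integrable power of the characteristic function. The law $Q_\tau$ is a sequential approximation of the same kind. Our result allows dependent data, needs only two moments of the score, and covers the whole sample.

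\section{An Illustration}\label{sec:ex}

Let $Y_t$ be i.i.d.\ $N(\theta,1)$, $J_T=1$ and $\hat\theta=\bar Y+c_T$ for constants $c_T=o(T^{-1/2})$. Then
\begin{equation}\label{eq:ex}
\Phi^{-1}(\tilde U_t)=Y_t-\tilde\theta-\frac1{N_t}\Bigl\{\sum_{j\ge t}(Y_j-\tilde\theta)+\sqrt m\,\xi+Tc_T\Bigr\}.
\end{equation}
For $c_T=0$, Proposition~\ref{p:smooth} gives (\ref{eq:main}) whenever $m\to\infty$ and $m/T\to0$. If $m$ is fixed, then $\Phi^{-1}(\tilde U_{T-1})$ has a normal limit with variance $1-m/(m+1)^2<1$, so (\ref{eq:main}) fails. If $m/T$ has a positive limit, the joint approximation of $(\tilde\theta,\tilde U)$ fails by Proposition~\ref{p:main}(a).

The example also shows that first-order conditions cannot by themselves give the whole range. Take any $m\to\infty$ with $m/T\to0$, and let $c_T=m^{1/4}T^{-3/4}$. The estimator is still efficient. Relative to the case $c_T=0$, the variable (\ref{eq:ex}) is shifted by $-c_T(T+m-1)/N_t$. The sum of the last $\lfloor m\rfloor$ shifts, divided by $\sqrt m$, has order $(T/m)^{1/4}\to\infty$. Hence the distance in (\ref{eq:main}) tends to one. The threshold in Proposition~\ref{p:main}(b) therefore cannot be replaced by a universal sequence.

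\section{Conclusion}

A recursive correction of the parameter restores, in total variation, the property that makes the Rosenblatt transform useful when the parameter is known. Critical values can be simulated once from uniform variables and used for any regular model. The results are asymptotic, with $L$ fixed. We have not established a convergence rate or studied the choice of $m$ in small samples. Models with unit roots are outside our assumptions.

\appendix
\section{Appendix}
\subsection{Asymptotic properties}

We treat the null first, then local alternatives, and finally the power of the conditional test. Unless stated otherwise, $o_p$ and $O_p$ refer to the null law $P_0$, together with $\xi$. All laws considered give $\Omega_1$ the same distribution, and all model functions are jointly measurable. Let $\zeta_t(\theta)=f_t(\cdot|\Omega_t,\theta)^{1/2}$, let $\|\cdot\|_2$ be the norm of $L^2(\mathbb R^d)$, and let $\mathcal N\subset\Theta$ be a ball centered at $\theta_0$.

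\ass{1} On $\mathcal N$ the map $\theta\mapsto\zeta_t(\theta)\in L^2(\mathbb R^d)$ is continuously differentiable, with derivative $\frac12\dot\zeta_t(\theta)$, where $\dot\zeta_t(\theta)=s_t(\theta)\zeta_t(\theta)$. For every $M$,
\[
\frac1T\sum_{t=1}^T\omega_t^2=o_p(1),\qquad
\omega_t=\sup_{|\theta-\theta_0|\le M/\sqrt T}\|\dot\zeta_t(\theta)-\dot\zeta_t(\theta_0)\|_2 .
\]

Differentiating $\|\zeta_t\|_2^2=1$ shows that $s_t=s_t(\theta_0)$ is a martingale difference. Put $\II_t=E(s_ts_t'|\Omega_t)$.

\ass{2} There is a positive definite $J$ such that, for all $u\in[0,1]$, $\eta>0$ and $M$,
\[
\frac1T\sum_{t\le uT}\II_t\overset{p}{\to}uJ,\qquad
\frac1T\sum_{t=1}^TE\bigl(|s_t|^2I(|s_t|>\eta\sqrt T)\,\big|\,\Omega_t\bigr)\overset{p}{\to}0,
\]
and $j_T(M):=\sup_{|\theta-\theta_0|\le M/\sqrt T}\|J_T(\theta)-J\|\to0$.

\ass{3} $\sqrt T(\hat\theta-\theta_0)=J^{-1}T^{-1/2}\sum_{t=1}^Ts_t+o_p(1)$.
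\medskip

Let $\PP$ be the law of $(\Omega_1,\tilde\theta,Y)$ under $H_0$. Let $g_T$ be the density of
\[
N\bigl(\theta_0,\ (T+m)T^{-2}J_T(\theta_0)^{-1}\bigr).
\]
Let $\QQ$ be the law under which $\tilde\theta\sim g_T$ is independent of $\Omega_1$ and, given both, $Y\sim Q_{\tilde\theta}$. Define
\[
\Delta_T(m)=\sup_A|\PP(A)-\QQ(A)|.
\]
Under $\QQ$ the vector $\tilde U$ is i.i.d.\ uniform and independent of $(\Omega_1,\tilde\theta)$. Therefore
\begin{equation}\label{eq:joint}
\sup_A\bigl|\PP\{(\tilde\theta,\tilde U)\in A\}-(g_T\otimes\lambda_n)(A)\bigr|\le\Delta_T(m).
\end{equation}
Equality holds if $\Omega_1$ is fixed and the maps $R_t$ are one-to-one. Our main results are the next two propositions.

\begin{prop}\label{p:main}
Let $H_0$ and Assumptions 1--3 hold.
\begin{enumerate}
\item[(a)] If $m/T\to\eps\in(0,\infty)$, then, with $t_L$ a Student variable with $L$ degrees of freedom,
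\[
\Delta_T(m)\to\Pr\bigl(|t_L|\le\tfrac12\sqrt{L\eps}\bigr)\le\sqrt{L\eps/(2\pi)} .
\]
\item[(b)] There is a sequence $\underline m_T=o(T)$ such that $\Delta_T(m)\to0$ whenever $m\ge\underline m_T$ and $m/T\to0$.
\item[(c)] Suppose the assumptions also hold when $\theta_0$ is replaced by any sequence converging in $\Theta$. Then one sequence $\underline m_T$ serves for all $\theta_0$, and the convergence in (b) is uniform on compact sets.
\end{enumerate}
\end{prop}

Under smoothness the threshold disappears. Let $\ell_t(\theta)=\log f_t(Y_t|\Omega_t,\theta)$.

\ass{4} (i) On $\mathcal N$, $\ell_t$ is twice differentiable and $\dot\ell_t(\theta)=s_t(\theta)$. There are variables $K_t$ with $\sup_tEK_t^2<\infty$ such that, for $\theta,\theta^*\in\mathcal N$,
\[
1+|\dot\ell_t(\theta)|+\|\ddot\ell_t(\theta)\|\le K_t,\qquad
\|\ddot\ell_t(\theta)-\ddot\ell_t(\theta^*)\|\le K_t|\theta-\theta^*|.
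\]
(ii) There are $C$ and $\gamma\in(0,1]$ such that, for every set $\mathcal B$ of $l$ consecutive indices,
\[
E\Bigl\|\sum_{t\in\mathcal B}(\ddot\ell_t(\theta_0)+J)\Bigr\|+E\Bigl\|\sum_{t\in\mathcal B}(s_ts_t'-J)\Bigr\|\le Cl^{1-\gamma}.
\]
(iii) $\sum_{t=1}^Ts_t(\hat\theta)=O_p(1)$, and $j_T(M)\log^3T\to0$ for every $M$.

\begin{prop}\label{p:smooth}
Under $H_0$ and Assumptions 1--4, $\Delta_T(m)\to0$ for every sequence with $m\to\infty$ and $m/T\to0$.
\end{prop}

To state the consequences, recall Proposition~2 of Kheifets (2018), proved in Kheifets (2015). For i.i.d.\ uniform variables, $V_{2T}$ converges weakly to a continuous centered Gaussian process $V_{2\infty}$ with covariance
\[
(r_1\wedge r_1^*)(r_2\wedge r_2^*)+(r_1\wedge r_2^*)r_2r_1^*+(r_2\wedge r_1^*)r_1r_2^*-3r_1r_2r_1^*r_2^* .
\]

The \emph{nonrandomized version} of the procedure is defined as follows. Put $T'=T-\lceil L/d\rceil$ and compute $\hat\theta$ from $Y_1,\dots,Y_{T'}$. Transform the remaining observations by $R_t(\cdot|\Omega_t,\hat\theta)$. Apply $\Phi^{-1}$ to the first $L$ resulting numbers to obtain $\xi$. Run Steps 1 and 2 on $Y_1,\dots,Y_{T'}$, and append the unused numbers to $\tilde U$. This gives $\tilde\theta$ and $n-L$ transforms.

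\begin{prop}\label{p:any}
Let $H_0$ and Assumptions 1--3 hold.
\begin{enumerate}
\item[(a)] For every measurable $\Gamma_T$, the laws of $\Gamma_T(\tilde U)$ and $\Gamma_T(U)$ differ by at most $\Delta_T(m)$ in total variation. If $\Delta_T(m)\to0$, then $\tilde V_{2T}\Rightarrow V_{2\infty}$.
\item[(b)] For every statistic and every $B$, the test (\ref{eq:pval}) rejects with probability at most $\alpha+\Delta_T(m)$.
\item[(c)] In the nonrandomized version, the law of $(\tilde\theta,\tilde U)$ is within $\Delta_{T'}(m)+o(1)$ of $g_{T'}\otimes\lambda_{n-L}$. If the maps $R_t$ are one-to-one, then so is $Y\mapsto(\tilde\theta,\tilde U)$.
\end{enumerate}
\end{prop}

We turn to local alternatives. Let $b_t$ be martingale differences under $P_0$.

\medskip
$H_{1T}$: the log likelihood ratio relative to $P_0$ is $T^{-1/2}\sum_{t=1}^Tb_t-\sigma^2/2+o_p(1)$.
\medskip

With the convention $U_0=1$, put
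\[
w_t(r)=\frac1{\sqrt d}\sum_{k=(t-1)d+1}^{td}\Bigl\{[I(U_k\le r_1)-r_1]I(U_{k-1}\le r_2)+r_1[I(U_k\le r_2)-r_2]\Bigr\}.
\]
These are bounded martingale differences, and $V_{2T}(r)=T^{-1/2}\sum_tw_t(r)+O(T^{-1/2})$.

\ass{5} The $b_t$ satisfy the Lindeberg condition of Assumption 2. For all $u\in[0,1]$ and all $r$,
\[
\frac1T\sum_{t\le uT}E\bigl[\bigl(b_t^2,\ b_ts_t,\ b_tw_t(r),\ w_t(r)s_t\bigr)\big|\Omega_t\bigr]\overset{p}{\to}u\bigl(\sigma^2,\ c,\ \beta(r),\ \kappa(r)\bigr).
\]

\begin{prop}\label{p:alt}
Let Assumptions 1--3 and 5 hold, with $m/T\to0$ and $\Delta_T(m)\to0$. Under $H_{1T}$,
\[
\tilde V_{2T}\Rightarrow V_{2\infty}+\beta-\kappa'J^{-1}c .
\]
\end{prop}

The drift is the limiting covariance of $w_t(r)$ with $b_t-c'J^{-1}s_t$. Only the part of the alternative that amounts to a change of parameter is lost. A given functional may still have more power when applied to the ML plug-in process, whose variance is smaller. The last proposition shows that the conditional test keeps that power.

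\begin{prop}\label{p:power}
Let Assumptions 1--3 hold, with $\Omega_1$ fixed. Suppose a real statistic $D_T(Y)$ has the same limit law $F$ under $\theta_0+h/\sqrt T$ for every $h\in\mathbb R^L$. Then there is $\underline m_T=o(T)$, which may depend on the statistic, with the following property. For $\underline m_T\le m\le T$, the law of $D_T$ under $Q_{\tilde\theta}$ converges weakly to $F$ in probability, under $H_0$ and under every contiguous alternative.
\end{prop}

The condition on $D_T$ is the one by which Kheifets (2018, Proposition~5) justifies the bootstrap. If $F$ is continuous and $B\to\infty$, the conditional test thus has the same local power as the test that uses the quantile of $F$.

\subsection{Proofs}

Let $p_\theta$ be the likelihood and $W_T(u)=T^{-1/2}\sum_{t\le uT}s_t$. We use Le Cam's first and third lemmas (van der Vaart 1998, Chapter~6) and three standard facts. The first is Lenglart's inequality, and the second includes the martingale functional central limit theorem (Jacod and Shiryaev 2003).

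\begin{itemize}
\item[(F1)] A sum of nonnegative adapted variables is $o_p(1)$, or $O_p(1)$, if the sum of their conditional means is. The partial sums of a martingale difference array are uniformly $o_p(1)$ if the sum of the conditional variances is $o_p(1)$.
\item[(F2)] Under Assumption 2, $W_T$ converges weakly to a Brownian motion with covariance $J$, and $\max_t|s_t|=o_p(\sqrt T)$. By monotonicity, $T^{-1}\sum_{t\le uT}\II_t\to uJ$ uniformly in $u$. By truncation and (F1), the partial sums of $T^{-1}(s_ts_t'-\II_t)$, with bounded predictable weights, are uniformly $o_p(1)$.
\item[(F3)] Suppose $T^{-1}\sum_{t\le vT}M_t\overset{p}{\to}vM_\infty$ for all $v$, and $T^{-1}\sum_t\|M_t\|=O_p(1)$. If $z_T(\cdot)$ converges weakly to a continuous process, then $T^{-1}\sum_{t\le uT}z_T(t/T)M_t=M_\infty\int_0^uz_T+o_p(1)$. This follows by approximating $z_T$ with step functions.
\end{itemize}

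The proofs of both main results rest on one identity. For vectors $x_t$ and a positive definite matrix $A$, put $X_t=\sum_{j\le t}x_j$ and $a_t=-A^{-1}X_{t-1}/N_t$. Then, for $k\le T$,
\begin{equation}\label{eq:id}
\sum_{t\le k}\Bigl(a_t'x_t-\frac{N_t}{2N_{t-1}}a_t'Aa_t\Bigr)
=\sum_{t\le k}\frac{x_t'A^{-1}x_t}{2N_t}-\frac{X_k'A^{-1}X_k}{2N_k}.
\end{equation}
To check it, expand the increment of $X_t'A^{-1}X_t/(2N_t)$ and use $N_{t-1}=N_t+1$.

\begin{lem}\label{l:lan}
Let Assumptions 1 and 2 hold.
\begin{enumerate}
\item[(a)] If $\delta_t$ is $\Omega_t$-measurable and $\max_t|\delta_t|=O_p(T^{-1/2})$, then
\[
\sum_t[\ell_t(\theta_0+\delta_t)-\ell_t(\theta_0)]=\sum_t\delta_t's_t-\tfrac12\sum_t\delta_t'\II_t\delta_t+o_p(1).
\]
\item[(b)] For fixed $h$ and $\tau=\theta_0+h/\sqrt T$, uniformly in $k\le T$,
\[
\sum_{t\le k}s_t(\tau)=\sum_{t\le k}\bigl(s_t-Jh/\sqrt T\bigr)+o_p(\sqrt T).
\]
\end{enumerate}
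\end{lem}

\begin{proof}
(a) By truncation we may assume $|\delta_t|\le M/\sqrt T$. Write
\begin{equation}\label{eq:dqm}
\zeta_t(\theta_0+\delta_t)-\zeta_t(\theta_0)=\tfrac12\delta_t'\dot\zeta_t(\theta_0)+\rho_t,
\end{equation}
and let $e_t$ be the $L^2$ norm of the left side. Since $\|\rho_t\|_2\le|\delta_t|\omega_t$,
\begin{equation}\label{eq:rem}
\sum_t\|\rho_t\|_2^2=o_p(1),\qquad\sum_te_t^2=\tfrac14\sum_t\delta_t'\II_t\delta_t+o_p(1)=O_p(1).
\end{equation}
Let $1+\nu_t$ be the ratio $\zeta_t(\theta_0+\delta_t)/\zeta_t(\theta_0)$ evaluated at $Y_t$. Then $E(\nu_t|\Omega_t)=-e_t^2/2$, and $\nu_t-\frac12\delta_t's_t$ has conditional second moment at most $\|\rho_t\|_2^2$. By (F1) and (F2), $\max_t|\nu_t|=o_p(1)$ and
\[
\sum_t\nu_t=\tfrac12\sum_t\delta_t's_t-\tfrac18\sum_t\delta_t'\II_t\delta_t+o_p(1),\qquad
\sum_t\nu_t^2=\tfrac14\sum_t\delta_t'\II_t\delta_t+o_p(1).
\]
Expanding $2\sum_t\log(1+\nu_t)$ proves (a).

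(b) Take $\delta_t=h/\sqrt T$ and $v_t=s_t(\tau)(1+\nu_t)$. Then $E(|v_t-s_t|^2|\Omega_t)\le\omega_t^2$. Because $\int\dot\zeta_t(\tau)\zeta_t(\tau)=0$,
\[
E(v_t|\Omega_t)=-\int\dot\zeta_t(\tau)[\zeta_t(\tau)-\zeta_t(\theta_0)]
=-\frac{\II_th}{2\sqrt T}+O\bigl(\omega_te_t+\|\dot\zeta_t(\theta_0)\|_2\|\rho_t\|_2\bigr).
\]
The error terms sum to $o_p(\sqrt T)$ by the Cauchy--Schwarz inequality. So (F1) gives, uniformly in $k$,
\[
\sum_{t\le k}(v_t-s_t)=-\frac{kJh}{2\sqrt T}+o_p(\sqrt T).
\]
Also $v_t-s_t(\tau)=v_t\nu_t/(1+\nu_t)$. By the Cauchy--Schwarz inequality and (F2), its partial sums equal
\[
\sum_{t\le k}\frac{s_ts_t'h}{2\sqrt T}+o_p(\sqrt T)=\frac{kJh}{2\sqrt T}+o_p(\sqrt T).
\]
Subtracting the two displays proves (b).
\end{proof}

\begin{lem}\label{l:bridge}
Let Assumptions 1 and 2 hold. Let $m/T\to\eps\in[0,\infty)$, $u\in(0,1]$ and $\bar u=1+\eps-u>0$. Fix $h$ and put $\tau=\theta_0+h/\sqrt T$. Uniformly in $v=t/T\le u$,
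\begin{equation}\label{eq:drift}
\sqrt T(\vartheta_t(\tau)-\theta_0)=h-\frac{J^{-1}W_T(v)-vh}{1+\eps-v}+o_p(1).
\end{equation}
On the first $\lfloor uT\rfloor$ observations, $Q_\tau$ is contiguous to $P_0$, and its log likelihood ratio is
\begin{equation}\label{eq:lr}
h'W_T(u)-\frac u2h'Jh-\frac{|J^{-1/2}(W_T(u)-uJh)|^2}{2\bar u}+\frac L2\log\frac{1+\eps}{\bar u}+o_p(1).
\end{equation}
\end{lem}

\begin{proof}
In (\ref{eq:id}) take $x_t=s_t-Jh/\sqrt T$ and $A=J$. By Lemma~\ref{l:lan}(b),
\[
\vartheta_t(\tau)-\theta_0=h/\sqrt T+a_t+o_p(T^{-1/2})
\]
uniformly in $t\le uT$. This gives (\ref{eq:drift}).

Apply Lemma~\ref{l:lan}(a) with $\delta_t=(\vartheta_t(\tau)-\theta_0)I(t\le uT)$. The remainder in the last display is predictable, so (F1) lets us discard it. By (F3) we may replace $\II_t$ by $J$. The log likelihood ratio becomes
\[
h'W_T(u)-\frac u2h'Jh+\sum_{t\le uT}\bigl(a_t'x_t-\tfrac12a_t'Ja_t\bigr)+o_p(1).
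\]
By (F2) and (F3), $\sum_{t\le uT}x_t'J^{-1}x_t/N_t\to L\log((1+\eps)/\bar u)$ in probability. Since $N_t/N_{t-1}\to1$ uniformly for $t\le uT$, identity (\ref{eq:id}) yields (\ref{eq:lr}).

In the limit, tilting by the first two terms of (\ref{eq:lr}) makes $J^{-1/2}(W(u)-uJh)$ a $N(0,uI_L)$ vector. Moreover, $E\exp(-u\chi^2_L/(2\bar u))=(\bar u/(1+\eps))^{L/2}$. The limiting likelihood ratio therefore has mean one, and Le Cam's first lemma gives contiguity.
\end{proof}

Write $\tilde h=\sqrt T(\tilde\theta-\theta_0)$. Let $\varphi_T(\cdot|Y)$ be the normal density of $\tilde\theta$ given the data, as defined by (\ref{eq:jitter}). Then
\begin{equation}\label{eq:tv}
\Delta_T(m)=E_{\PP}(1-e^{\Lambda_T})_+,\qquad
\Lambda_T=\log\frac{g_T(\tilde\theta)}{\varphi_T(\tilde\theta|Y)}+\log\frac{q_{\tilde\theta}(Y)}{p_{\theta_0}(Y)} .
\end{equation}
It is thus enough to find the limit of $\Lambda_T$ under the true law.

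\begin{proof}[Proof of Proposition \ref{p:main}]
(a) We first justify substituting $\tilde h$ for $h$. Suppose $\mathcal R_T(h,Y)=o_p(1)$ for each fixed $h$. With probability tending to one, the conditional density of $\tilde h$ is bounded by a constant $C$, because $\eps>0$. Hence, for $\eta>0$,
\begin{equation}\label{eq:sub}
\PP(|\mathcal R_T(\tilde h,Y)|>\eta)\le\PP(|\tilde h|>M)+C\int_{|h|\le M}P_0(|\mathcal R_T(h,Y)|>\eta)\,dh+o(1).
\end{equation}
Dominated convergence and tightness of $\tilde h$ give $\mathcal R_T(\tilde h,Y)=o_p(1)$.

Put $S=J^{-1/2}W_T(1)$ and $z=J^{1/2}\tilde h=S+\sqrt\eps\,\xi+o_p(1)$. By (\ref{eq:lr}) with $u=1$, and by (\ref{eq:sub}),
\[
\log\frac{q_{\tilde\theta}}{p_{\theta_0}}=z'S-\frac{|z|^2}2-\frac{|\xi|^2}2+\frac L2\log\frac{1+\eps}\eps+o_p(1).
\]
Directly from the two normal densities,
\begin{equation}\label{eq:gk}
\log\frac{g_T}{\varphi_T}=-\frac{|z|^2}{2(1+m/T)}+\frac{|\xi|^2}2+\frac L2\log\frac m{T+m}+o_p(1).
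\end{equation}
So $\Lambda_T=z'S-|z|^2/2-|z|^2/(2(1+\eps))+o_p(1)$.

In the limit, $z\sim N(0,(1+\eps)I_L)$, and $S$ given $z$ is normal with mean $z/(1+\eps)$ and covariance $\eps(1+\eps)^{-1}I_L$. Given $z$, the limit of $\Lambda_T$ is therefore $N(-\varsigma^2/2,\varsigma^2)$, where $\varsigma^2=\eps|z|^2/(1+\eps)\sim\eps\chi^2_L$. By (\ref{eq:tv}),
\[
\Delta_T(m)\to E[2\Phi(\varsigma/2)-1]=\Pr\bigl(|t_L|\le\tfrac12\sqrt{L\eps}\bigr).
\]
The stated inequality holds because the density of $t_L$ is at most $(2\pi)^{-1/2}$.

(b) Part (a) holds along every sequence, so for each $k$ the convergence is uniform in $m/T\in[1/k,1]$. It remains uniform on $[1/k_T,1]$ if $k_T\to\infty$ slowly enough. Take $\underline m_T=T/k_T$.

(c) Nothing above requires $\theta_0$ to be the same for all $T$. Thus the convergence in (a) is also uniform over compact sets of $\theta_0$. Repeat the argument for (b) along compact sets whose interiors increase to $\Theta$.
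\end{proof}

\begin{proof}[Proof of Proposition \ref{p:smooth}]
Now (\ref{eq:sub}) is unavailable, and we work directly with the random point $\tau=\tilde\theta$. In (\ref{eq:id}) take $x_t=s_t(\tau)$ and $A=J_T(\tau)$, so that $a_t=\vartheta_t(\tau)-\tau$. Let $z=J^{1/2}\tilde h=O_p(1)$.

\emph{Step 1: the full likelihood.} By Assumption 4, $T^{-1}\sum_t\ddot\ell_t(\theta)=-J+o_p(1)$ uniformly on $|\theta-\theta_0|\le M/\sqrt T$. Expanding the score around $\hat\theta$ and using $m\to\infty$ gives
\begin{equation}\label{eq:XT}
X_T=-\sqrt m\,\bigl(J^{1/2}\xi+o_p(1)\bigr).
\end{equation}
Expanding the log likelihood around $\tau$ and using $m/T\to0$ gives
\begin{equation}\label{eq:pp}
\log\frac{p_\tau}{p_{\theta_0}}=(\tau-\theta_0)'X_T+\frac{|z|^2}2+o_p(1)=\frac{|z|^2}2+o_p(1).
\end{equation}

\emph{Step 2: a bound on the path.} Put $m_i=2^im$ and $\mathcal T_i=\{1\le t\le T:m_i\le N_t<2m_i\}$ for $i\ge0$. Only nonempty sets are considered, so $m_i\le2T$ and $i\le\log_2(2T)$. At most $2m_i$ indices $j\le T$ satisfy $j\ge\min\mathcal T_i$. Define
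\[
Z_i=m_i^{-1/2}\max_{t\in\mathcal T_i}\Bigl|\sum_{j\ge t}s_j\Bigr|+(m_iT)^{-1/2}\sum_{j\ge\min\mathcal T_i}K_j .
\]
Doob's inequality and Assumption 4(i) give $EZ_i^2\le C$. By Chebyshev's inequality, $\max_iZ_i/(i+1)=O_p(1)$. If $\tau\in\mathcal N$ and $t\in\mathcal T_i$, then
\[
|X_{t-1}|=\Bigl|X_T-\sum_{j\ge t}x_j\Bigr|\le|X_T|+\sqrt{m_i}\,(1+|\tilde h|)Z_i .
\]
Together with (\ref{eq:XT}), this shows that the event
\[
\mathcal E=\bigl\{|\tilde h|\le M,\ \ |a_t|\le\alpha_i:=M(i+1)m_i^{-1/2}\text{ for all }i\text{ and }t\in\mathcal T_i\bigr\}
\]
has probability as close to one as we wish, for large $M$ and $T$. Fix $M\ge1$; constants below may depend on it. Since $\max_i\alpha_i\to0$, on $\mathcal E$ all the points $\tau+a_t$ eventually lie in $\mathcal N$.

\emph{Step 3: the quadratic expansion.} Let $\Psi_t=\ddot\ell_t(\theta_0)+J$. On $\mathcal E$, for $t\in\mathcal T_i$, Taylor's formula gives
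\[
\ell_t(\tau+a_t)-\ell_t(\tau)=a_t'x_t-\frac{N_t}{2N_{t-1}}a_t'Aa_t+\frac12a_t'\Psi_ta_t+O\bigl(K_t\alpha_i^3+j_T(M)\alpha_i^2\bigr).
\]
Here we used that $|\tau-\theta_0|$ and $1/N_{t-1}$ are $O(\alpha_i)$. The expected sum of the error bounds is at most
\[
C\sum_i(i+1)^3m_i^{-1/2}+Cj_T(M)\log^3T\to0 .
\]

To handle $\Psi_t$, divide $\mathcal T_i$ into $O(m_i/l)$ blocks of at most $l=\lceil m_i^{1/4}\rceil$ consecutive indices. Let $\mathcal B$ be a block with first index $k$. For $t\in\mathcal B$,
\[
N_ta_t-N_ka_k=-A^{-1}\sum_{k\le j<t}x_j,
\qquad\text{so}\qquad
|a_t-a_k|\le\frac C{m_i}\sum_{j\in\mathcal B}K_j\quad\text{on }\mathcal E .
\]
Consequently, on $\mathcal E$,
\[
\Bigl|\sum_{t\in\mathcal B}a_t'\Psi_ta_t\Bigr|\le\alpha_i^2\Bigl\|\sum_{t\in\mathcal B}\Psi_t\Bigr\|+\frac{C\alpha_i}{m_i}\Bigl(\sum_{j\in\mathcal B}K_j\Bigr)^2 .
\]
Take expectations and add over the blocks. The contribution of $\mathcal T_i$ is at most
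\[
C(i+1)^2\bigl(l^{-\gamma}+lm_i^{-1/2}\bigr)\le C(i+1)^2m_i^{-\gamma/4}.
\]
The sum over $i$ is $O(m^{-\gamma/4})\to0$. Hence $\log(q_\tau/p_\tau)$ equals the left side of (\ref{eq:id}), with $k=T$, up to $o_p(1)$.

\emph{Step 4: the right side of (\ref{eq:id}).} On $\mathcal E$,
\[
|x_t'A^{-1}x_t-s_t'J^{-1}s_t|\le CK_t^2\bigl(T^{-1/2}+j_T(M)\bigr).
\]
These differences are negligible, because $\sum_t1/N_t=\log((T+m)/m)+O(1/m)$. Summation by parts, starting from $t=T$, and Assumption 4(ii) give
\[
E\Bigl|\sum_t\frac{s_t'J^{-1}s_t-L}{N_t}\Bigr|\le CT^{-\gamma}+C\sum_{k\ge1}\frac{k^{1-\gamma}}{(m+k)^2}=O(m^{-\gamma}).
\]
With (\ref{eq:XT}) and $N_T=m$, we obtain
\[
\log\frac{q_\tau}{p_\tau}=\frac L2\log\frac{T+m}m-\frac{|\xi|^2}2+o_p(1).
\]
Formula (\ref{eq:gk}) remains valid when $m/T\to0$. Adding it and (\ref{eq:pp}) to the last display gives $\Lambda_T=o_p(1)$. The result follows from (\ref{eq:tv}).
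\end{proof}

\begin{proof}[Proof of Proposition \ref{p:any}]
Part (a) follows from (\ref{eq:joint}). For (b), note that under $\QQ$ the data and the simulated paths are i.i.d.\ given $(\Omega_1,\tilde\theta)$. The rejection probability under $\QQ$ is therefore at most $\alpha$. Under $\PP$ it differs by at most $\Delta_T(m)$.

For (c), consider the law under which the first $T'$ observations are generated at $\theta_0$ and the others at $\hat\theta$. Under it, the transforms of the latter are i.i.d.\ uniform and independent of the former. Thus (\ref{eq:joint}) applies with sample size $T'$. Lemma~\ref{l:lan}(a) with $\delta_t=(\hat\theta-\theta_0)I(t>T')$, together with (F2), shows that the likelihood ratio of this law to $P_0$ tends to one in probability. Their total variation distance therefore tends to zero.

To invert the map, recover $Y_1,\dots,Y_{T'}$ successively from $(\tilde\theta,\tilde U)$ using (\ref{eq:path}). These determine $\hat\theta$, then $\xi$, and then the remaining observations.
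\end{proof}

\begin{proof}[Proof of Proposition \ref{p:alt}]
Fix $r$ and $u<1$, and let $\tilde w_t$ be $w_t$ computed from $\tilde U$. We claim that, under $\PP$,
\begin{equation}\label{eq:khm}
\frac1{\sqrt T}\sum_{t\le uT}(\tilde w_t-w_t)=-\kappa'\int_0^u\frac{\tilde h-J^{-1}W_T(v)}{1-v}\,dv+o_p(1).
\end{equation}
First replace $\tilde h$ by a fixed $h$ throughout and work under $P_0$. Put $\tau=\theta_0+h/\sqrt T$ and $\delta_t=\vartheta_t(\tau)-\theta_0$, and use the notation of (\ref{eq:dqm}). All sums are over $t\le uT$.

Suppose two densities on $\mathbb R^d$ are at $L^1$ distance $\eta$. Under the first, corresponding coordinates of their Rosenblatt maps differ by at most $\eta$ in mean. Indeed, the difference is at most half the $L^1$ distance of the conditional densities, and the mean of that distance is at most $2\eta$. Since the first coordinate of the pair is uniform, the indicators that the two lie below a given level disagree with probability at most $3\sqrt\eta$. Here $\eta\le2e_t$, and $\sum\sqrt{e_t}=o_p(T)$ by (\ref{eq:rem}). By (F1), only $o_p(T)$ indicators disagree, and
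\begin{equation}\label{eq:ww}
\sum E[(\tilde w_t-w_t)^2|\Omega_t]=o_p(T).
\end{equation}
So the left side of (\ref{eq:khm}) is $T^{-1/2}\sum E(\tilde w_t|\Omega_t)+o_p(1)$.

The bounded function $\tilde w_t$ integrates to zero against $f_t(\cdot|\Omega_t,\theta_0+\delta_t)$. Therefore (\ref{eq:dqm}) gives
\[
E(\tilde w_t|\Omega_t)=-\delta_t'E(\tilde w_ts_t|\Omega_t)+O(\|\rho_t\|_2+e_t^2).
\]
The errors sum to $o_p(\sqrt T)$ by (\ref{eq:rem}). By (\ref{eq:ww}) we may replace $\tilde w_t$ by $w_t$ on the right. Now (\ref{eq:drift}) with $\eps=0$, Assumption 5 and (F3) prove (\ref{eq:khm}) for fixed $h$.

The remainder depends only on $h$ and the first $\lfloor uT\rfloor$ observations. By Lemma~\ref{l:bridge} it also tends to zero in $Q_\tau$-probability, for every $h$. Integrating over the normal law of $\tilde h$ gives (\ref{eq:khm}) under $\QQ$. It then holds under $\PP$, because $\Delta_T(m)\to0$.

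Under $\PP$ we have $\tilde h=J^{-1}W_T(1)+o_p(1)$. The normalized partial sums of $s_t$, $b_t$ and $w_t(r)$, at finitely many $r$, converge jointly to a Brownian motion. By Le Cam's third lemma, $H_{1T}$ shifts the limit of $W_T(v)$ by $vc$ and that of $T^{-1/2}\sum_{t\le uT}w_t$ by $u\beta$. By (\ref{eq:khm}), it shifts the limit of $T^{-1/2}\sum_{t\le uT}\tilde w_t$ by $u(\beta-\kappa'J^{-1}c)$.

Under $\QQ$, the omitted sum $T^{-1/2}\sum_{t>uT}\tilde w_t$ has variance $O(1-u)+o(1)$, and $\tilde V_{2T}\Rightarrow V_{2\infty}$. Negligibility of that sum as $u\to1$ and asymptotic equicontinuity of $\tilde V_{2T}$ pass to $\PP$, and by contiguity to $H_{1T}$. Letting $u\to1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:power}]
Let $(D,W)$ be a subsequential limit of $(D_T,W_T(1))$ under $P_0$. By Lemma~\ref{l:lan}(a) and Le Cam's third lemma,
\[
E\bigl[\phi(D)e^{h'W-h'Jh/2}\bigr]=E\phi(D)
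\]
for every $h$ and every bounded continuous $\phi$. Uniqueness of Laplace transforms implies that $D$ and $W$ are independent.

Let $m/T\to\eps>0$. By (\ref{eq:lr}) with $u=1$, the likelihood ratio of $Q_{\theta_0+h/\sqrt T}$ is asymptotically a function of $W_T(1)$. The third lemma shows that $D_T\Rightarrow F$ under this law, for each $h$. Apply (\ref{eq:sub}) to the L\'evy distance from $F$ to obtain convergence in probability at $\tilde h$. The argument for Proposition~\ref{p:main}(b) supplies $\underline m_T$. Convergence in probability is preserved under contiguous alternatives.
\end{proof}

\subsection{Verifying assumptions}\label{sec:verify}

Suppose the model is time-homogeneous, the process is stationary and ergodic, and $\zeta_t$ is continuously differentiable in $L^2$. If $E\sup_{\theta\in\mathcal N}\|\dot\zeta_t(\theta)\|_2^2<\infty$, then Assumption 1 follows from the ergodic theorem and dominated convergence. Assumption 2 holds if $J=E\II_t$ is nonsingular and $J_T(\theta)$ is a Fisher information continuous at $\theta_0$. Assumption 5 holds for stationary ergodic $b_t$ with finite variance. This includes the mixture alternatives of Kheifets (2018) when the contaminating density has finite expected chi-square divergence from the null. By Lemma~\ref{l:lan}(b), one scoring step from a $\sqrt T$-consistent estimator, rounded to a grid of mesh $T^{-1/2}$, satisfies Assumption 3.

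Next let $Y_t|\Omega_t\sim N(\mu_t,\Sigma)$, where $\mu_t$ depends on finitely many lags. Suppose that $\mu_t$ and its first three parameter derivatives are bounded by polynomials in the lags, locally uniformly in the parameter. If the process is stationary and geometrically strongly mixing, with moments of all orders, then Assumption 4(i) holds. The covariance inequality for mixing sequences gives Assumption 4(ii) with $\gamma=1/2$. A consistent ML estimator satisfies Assumption 3 and the first part of 4(iii). This covers stable Gaussian vector autoregressions. It also covers the LSTAR model in Kheifets (2018) whenever that model has such a solution and nonsingular information.

For comparison, condition (2.1) of that paper requires a parameter change of order $T^{-1/2}$ to move the conditional distribution functions by $O(T^{-1/2})$, uniformly over the sample. In a Gaussian AR(1) model the largest change is at least $\max_t|\Phi(Y_{t-1}/\sqrt T)-\frac12|$, which has order $\sqrt{\log T/T}$.

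Finally, the information function need not be known. Under Assumption 4(i)--(ii), the matrix $\hat J=-T^{-1}\sum_t\ddot\ell_t(\hat\theta)$ estimates $J$ at a polynomial rate. Use $J_T\equiv\hat J+(\log T)^{-4}\,\Xi$, where $\Xi$ is an independent symmetric matrix with i.i.d.\ standard normal entries on and above the diagonal. Replace it by the identity if it is not positive definite. Given the data, its law is within $o_p(1)$ in total variation of the law of $J+(\log T)^{-4}\,\Xi$. Conditioning on $\Xi$ reduces this case to that of a nonrandom matrix satisfying Assumption 4(iii).

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bai, J. (2003). Testing parametric conditional distributions of dynamic models. \emph{Rev. Econ. Statist.} 85.

Bai, J. and Chen, Z. (2008). Testing multivariate distributions in GARCH models. \emph{J. Econometrics} 143.

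Barber, R. F. and Janson, L. (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. \emph{Ann. Statist.} 50.

Bhaduri, R., Bhattacharyya, A., Barber, R. F. and Janson, L. (2025). Conditioning on posterior samples for flexible frequentist goodness-of-fit testing. arXiv:2511.05281.

Broniatowski, M. and Caron, V. (2012). Conditional inference in parametric models. arXiv:1202.0944.

Broniatowski, M. and Caron, V. (2014). Long runs under a conditional limit distribution. \emph{Ann. Appl. Probab.} 24.

Brown, R. L., Durbin, J. and Evans, J. M. (1975). Techniques for testing the constancy of regression relationships over time. \emph{J. Roy. Statist. Soc. B} 37.

Davis, R. A. and Fernandes, L. (2024). Sample splitting and assessing goodness-of-fit of time series. arXiv:2403.07158.

Delgado, M. A., Hidalgo, J. and Velasco, C. (2005). Distribution free goodness-of-fit tests for linear processes. \emph{Ann. Statist.} 33.

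Delgado, M. A. and Stute, W. (2008). Distribution-free specification tests of conditional models. \emph{J. Econometrics} 143.

Diebold, F. X., Hahn, J. and Tay, A. S. (1999). Multivariate density forecast evaluation and calibration in financial risk management. \emph{Rev. Econ. Statist.} 81.

Durbin, J. (1973). Weak convergence of the sample distribution function when parameters are estimated. \emph{Ann. Statist.} 1.

Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

Kheifets, I. L. (2015). Specification tests for nonlinear dynamic models. \emph{Econometrics J.} 18.

Kheifets, I. L. (2018). Multivariate specification tests based on a dynamic Rosenblatt transform. \emph{Comput. Statist. Data Anal.} 124.

Khmaladze, E. V. (1981). Martingale approach in the theory of goodness-of-fit tests. \emph{Theory Probab. Appl.} 26.

Le Cam, L. (1960). Locally asymptotically normal families of distributions. \emph{Univ. California Publ. Statist.} 3.

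O'Reilly, F. J. and Quesenberry, C. P. (1973). The conditional probability integral transformation and applications to obtain composite chi-square goodness-of-fit tests. \emph{Ann. Statist.} 1.

Pournaderi, M. (2026). Calibrated order-randomized Rosenblatt tests. arXiv:2609.37477.

Rosenblatt, M. (1952). Remarks on a multivariate transformation. \emph{Ann. Math. Statist.} 23.

Seillier-Moiseiwitsch, F., Sweeting, T. J. and Dawid, A. P. (1992). Prequential tests of model fit. \emph{Scand. J. Statist.} 19.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\endgroup
\end{document}
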